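\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title{THOM--SEBASTIANI PRODUCTS OF GEPNER STABLE MATRIX FACTORIZATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Thom--Sebastiani product of two Gepner semistable graded matrix factorizations is Gepner semistable, for all smooth hypersurfaces of degree at least three. A product of stable objects is stable, with one explicit exception in even degree. We deform the Gepner point over the upper half plane and apply the maximum principle to the phases of Harder--Narasimhan factors.
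\end{abstract}
\maketitle

\section{INTRODUCTION}

\subsection{Motivation and results}
Let $W$ be a form of degree $d\ge3$ defining a smooth projective hypersurface $X$, and let $\cD(W)$ be the homotopy category of graded matrix factorizations of $W$. By Orlov \cite{Orl}, this is the Kuznetsov component of $X$ when $X$ is Fano, and it is $D^b(X)$ when $X$ is Calabi--Yau. Toda \cite{Tod} conjectured that $\cD(W)$ has a Bridgeland stability condition $\sigma_W$ for which the grade shift raises every phase by $2/d$. It is called the Gepner point. Aravena, Liu and Tevelev \cite{ALT} recently proved that it exists and is unique.

Toda also asked which matrix factorizations are $\sigma_W$-semistable (\cite{Tod}, Section 1.5 (i)). The basic way to build matrix factorizations is the Thom--Sebastiani product
\[ \boxtimes\colon \cD(W_1)\times\cD(W_2)\to\cD(W_1+W_2), \]
where $W_1$ and $W_2$ have no variable in common. In physics, it corresponds to the tensor product of two superconformal field theories, and a product of BPS branes is BPS. So one expects that $\boxtimes$ preserves semistability. We confirm this expectation. The phases are normalized in Lemma \ref{residue}.

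\begin{thm}\label{mainthm}
Let $W_1$ and $W_2$ be forms of degree $d\ge3$ in disjoint sets of variables, each with an isolated critical point. Let $E_1\in\cD(W_1)$ and $E_2\in\cD(W_2)$ be semistable at the Gepner points, of phases $\phi_1$ and $\phi_2$.
\begin{itemize}
\item[\rm(a)] The object $E_1\boxtimes E_2$ is $\sigma_{W_1+W_2}$-semistable of phase $\phi_1+\phi_2$.
\item[\rm(b)] Assume that $E_1$ and $E_2$ are stable. Then $E_1\boxtimes E_2$ fails to be stable if and only if $d$ is even and $E_s\simeq E_s(-d/2)[1]$ for both $s=1,2$.
\end{itemize}
\end{thm}

There is no restriction on the forms, the numbers of variables or the numerical classes. Writing $m$ for the mass, we obtain the following statement about arbitrary objects.

\begin{cor}\label{HN}
For nonzero $E_1\in\cD(W_1)$ and $E_2\in\cD(W_2)$, the Harder--Narasimhan filtration of $E_1\boxtimes E_2$ is the tensor product of those of $E_1$ and $E_2$. In particular,
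\[ \phi^{\pm}(E_1\boxtimes E_2)=\phi^\pm(E_1)+\phi^\pm(E_2),\qquad m(E_1\boxtimes E_2)=m(E_1)m(E_2). \]
\end{cor}

We also deduce the stability of the tensor product branes and the transposition branes of Gepner models (Corollary \ref{branes}). The other part of Toda's question, the comparison with Walcher's R-stability \cite{Wal}, is not treated here.

\subsection{Background}
Gepner points were first found for simple singularities \cite{Tak}, \cite{KST} and in some low dimensional cases \cite{Tod}. Later examples include cubic fivefolds \cite{LiuP}, quintic threefolds \cite{OAI} and Fano hypersurfaces of degrees $3$, $4$ and $6$ \cite{Wu}. The general construction in \cite{ALT} treats Fermat polynomials by tensor products of categories of type $A_{d-1}$, and then passes to linear sections. That paper also shows that the Gepner point is geometric and has projective moduli spaces.

Recknagel and Schomerus \cite{RS} constructed branes in Gepner models from products of branes in one variable. Factors in two variables were added in \cite{ADD} and \cite{BG}. Physical evidence for the stability of such products was given in \cite{Wal} and \cite{BG}. On the mathematical side, products of stability conditions are discussed conjecturally by Haiden \cite{Hai}, and Y.~Liu \cite{LiuY} constructed the product with a curve. In \cite{LiuY} and \cite{ALT}, the factors that are added are derived categories of hereditary categories. In Theorem \ref{mainthm}, both factors may have arbitrarily large homological dimension, and neither has a classification of stable objects.

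\subsection{Strategy for Theorem 1.1}
Every form is a sum of powers of linear forms, so it is a linear section of a Fermat polynomial. The next proposition therefore allows us to assume that $W_1$ is a Fermat polynomial.

\begin{prop}\label{introsec}
Let $\iota\colon V'\subset V$ be a linear subspace such that $W$ and $W|_{V'}$ have isolated critical points. Then $E\in\cD(W|_{V'})$ is (semi)stable if and only if $\iota_*E$ is (semi)stable.
\end{prop}

Restriction of stability conditions goes back to Polishchuk \cite{Pol} and Li \cite{Li}, and it is used for Gepner points in \cite{Wu} and \cite{ALT}. We do not claim Proposition \ref{introsec} as new. We prove it because we need it for a larger family of stability conditions.

Next, we fix the second factor and add the variables of the Fermat polynomial one at a time. This is the main step.

\begin{prop}\label{introstep}
Let $U$ and $W$ be forms of degree $d$ with isolated critical points, and let $F\in\cD(W)$ be semistable of phase $w$. Suppose that $-\boxtimes F\colon\cD(U)\to\cD(U+W)$ preserves semistability and adds $w$ to the phases. Then so does
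\[ -\boxtimes F\colon\cD(t^d+U)\to\cD(t^d+U+W). \]
Assume also that $F$ is stable, and that $F\not\simeq F(-d/2)[1]$ if $d$ is even. If the first functor preserves stability, then so does the second.
\end{prop}

To prove it, we give the variable $t$ a grading of its own and deform the central charge in that variable only. This gives stability conditions $\sigma_u$ for $u$ in the upper half plane, with the Gepner point at $u=i$. The family extends to all but finitely many real $u$. There, every stable object is itself a product, so our hypothesis applies. Finally, the largest amount by which $-\boxtimes F$ raises phases is a bounded subharmonic function of $u$. The maximum principle carries the assertion from the real axis to $u=i$.

The idea of moving towards a boundary while passing to Jordan--H\"older factors appears in the work of Bayer, Macr\`i and Stellari \cite{BMS}. Here subharmonicity takes the place of their induction on the discriminant.

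\subsection*{Construction of this paper}
Section 2 collects what we need on stability conditions and matrix factorizations. In Section 3, we introduce the deformation and state its properties. Section 4 treats linear sections and proves Proposition \ref{introsec}. The deformation is constructed in Section 5, and the maximum principle is applied in Section 6. In Section 7, we prove Proposition \ref{introstep} and Theorem \ref{mainthm}, and give examples.

\subsection*{Notation}
The ground field is $\bC$, and $\bH$ is the open upper half plane. We fix $d\ge3$ and put
\[ \theta:=\frac2d,\qquad \zeta:=e^{\pi i\theta},\qquad \kappa:=\frac{1-\theta}{2},\qquad \lambda:=2\sin\frac{\pi}{d}. \]
Thus $0<2\kappa<1$ and $1-\zeta^{-1}=\lambda e^{\pi i\kappa}$. A form of degree $d$ on a vector space $V$ is \emph{nondegenerate} if it has no critical point outside the origin. We allow $V=0$. By Bertini's theorem, a nondegenerate form is nondegenerate on each member of a general complete flag.

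\section{PRELIMINARY}
In this section, we fix conventions and state the known results that we use.

\subsection{Bridgeland stability conditions}
A stability condition on a triangulated category is a pair $\sigma=(Z,\cP)$ of a homomorphism $Z$ from the Grothendieck group to $\bC$ and a slicing $\cP$, such that $Z(E)\in\bR_{>0}e^{\pi i\phi}$ for $0\ne E\in\cP(\phi)$ \cite{Bri}. Semistable objects are nonzero by convention. We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors $A_s$ of $E$, and put $m(E):=\sum|Z(A_s)|$. The distance between two slicings is the supremum of the differences of their functions $\phi^+$ and of their functions $\phi^-$.

We often use the following observation. If $E$ lies in $\cP(\phi-1,\phi]$ or in $\cP[\phi,\phi+1)$, and $Z(E)\in\bR_{>0}e^{\pi i\phi}$, then $E\in\cP(\phi)$.

\begin{thm}\label{facts}
Let $(Z,\cP)$ be a stability condition.
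\begin{itemize}
\item[\rm(a)] A stability condition with the same central charge, whose slicing has distance less than $1$ from $\cP$, is equal to $(Z,\cP)$ {\rm(\cite{Bri}, Lemma 6.4)}.
\item[\rm(b)] Assume that $|Z|$ is bounded away from zero on semistable objects. Let $0<\epsilon<1/20$, and let $Z'$ be a homomorphism with $|Z'(E)-Z(E)|<\sin(\pi\epsilon)|Z(E)|$ for all semistable $E$. Then $Z'$ is the central charge of a stability condition whose slicing has distance at most $\epsilon$ from $\cP$ {\rm(\cite{Bri}, Theorem 7.1)}.
\item[\rm(c)] For an exact triangle $A\to B\to C$, we have $m(B)\le m(A)+m(C)$ {\rm(\cite{Ike}, Section 3)}.
\end{itemize}
\end{thm}

The assumption in (b) implies that $\cP(a,b)$ has finite length whenever $b-a<1$. This is why the range of $\epsilon$ does not depend on the stability condition.

\begin{dfn}
An exact functor $\Psi$ between categories with stability conditions $(Z,\cP)$ and $(Z',\cP')$ is \emph{pure of weight} $w\in\bR$ if $Z'\circ\Psi$ is a positive multiple of $e^{\pi iw}Z$ and $\Psi\cP(\phi)\subset\cP'(\phi+w)$ for all $\phi$.
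\end{dfn}

A pure functor kills no semistable object, so it sends HN filtrations to HN filtrations. Hence, if $\Psi$ is pure and $\Psi E$ is (semi)stable, then $E$ is (semi)stable.

\subsection{Graded matrix factorizations}
We refer to \cite{Orl} and \cite{BFK} for this subsection. Let $U$ be a nondegenerate form on $V$ and $N:=\dim V$. An object of $\cD(U)$ is a sequence $P^0\to P^1\to P^0(d)$ of graded free $\bC[V]$-modules of finite rank such that both compositions are $U$. The grade shift satisfies $(d)=[2]$.

We also need a finer grading for the form $t^d+U$. Put
\[ L:=(\bZ\mathbf t\oplus\bZ\mathbf x)/\bZ(d\mathbf t-d\mathbf x). \]
We give $t$ the degree $\mathbf t$, and the elements of $V^*$ the degree $\mathbf x$. Let $\tD(U)$ be the homotopy category of $L$-graded matrix factorizations of $t^d+U$. In $\tD(U)$, the symbol $(a)$ always means the shift by $a\mathbf x$.

We write $\cC(V)$ for either $\cD(U)$ or $\tD(U)$. For a subspace $\iota\colon V'\subset V$, we write $\cC(V')$ for the same kind of category for $U|_{V'}$. These categories are idempotent complete. They are equivalent to the absolute derived categories of factorizations with finitely generated components. So we have the restriction $\iota^*\colon\cC(V)\to\cC(V')$ and its right adjoint $\iota_*$.

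For $x\in V^*$, put
\[ G/x:=\mathrm{Cone}(x\colon G(-1)\to G). \]
If $x_1,\dots,x_c$ are independent linear equations of $V'$, the Koszul resolution gives
\begin{equation}\label{koszul}
\iota_*\iota^*G\simeq G/x_1/\cdots/x_c,\qquad [\iota^*\iota_*G']=\sum_s(-1)^s\binom cs[G'(-s)].
\end{equation}
The cone of the unit $G\to\iota_*\iota^*G$ is an iterated extension of objects $G(-s)[s]$ with $s\ge1$. We reserve the letter $j$ for the inclusion $0\subset V$.

Let $W$ be a nondegenerate form in new variables, which have degree $\mathbf x$ in the $L$-graded case. For $F\in\cD(W)$, the tensor product over $\bC$ gives functors $-\boxtimes F$ from $\cD(U)$ to $\cD(U+W)$ and from $\tD(U)$ to $\tD(U+W)$. They commute with $\iota^*$ and $\iota_*$. In both cases, the K\"unneth formula reads
\begin{equation}\label{kun1}
\Hom(G\boxtimes F,G'\boxtimes F)=\bigoplus_{(a,b)}\Hom(G,G'(a)[b])\otimes\Hom(F,F(-a)[-b]),
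\end{equation}
where $(a,b)$ runs over $\bZ^2/\bZ(d,-2)$.

Grading $T\in\cD(t^d)$ by $\bZ\mathbf t$ and $E\in\cD(U)$ by $\bZ\mathbf x$, we obtain a product in $\tD(U)$, which we denote by $T\odot E$. We have $(T\odot E)\boxtimes F\simeq T\odot(E\boxtimes F)$ and
\begin{equation}\label{kun2}
\Hom(T\odot E,T'\odot E')=\bigoplus_{n\in\bZ}\Hom(T,T'[n])\otimes\Hom(E,E'[-n]).
\end{equation}

\begin{lem}\label{sod}
If $S_1,\dots,S_r$ is a full exceptional collection in $\cD(t^d)$, then the subcategories $S_p\odot\cD(U)$ form a semiorthogonal decomposition of $\tD(U)$.
\end{lem}
\begin{proof}
By (\ref{kun2}), they are semiorthogonal copies of $\cD(U)$. They are idempotent complete, so they generate a thick subcategory. It contains all $L$-shifts of the residue field. These split-generate $\tD(U)$, since the singularity is isolated \cite{BFK}.
\end{proof}

The map $L\to\bZ$ sending $\mathbf t$ and $\mathbf x$ to $1$ gives a forgetful functor
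\[ o\colon\tD(U)\to\cD(t^d+U). \]
It commutes with $\iota^*$, $\iota_*$ and $-\boxtimes F$. It has a left adjoint $I$, and
\begin{equation}\label{ind}
oI(E)\simeq\bigoplus_{g\in\mu_d}g^*E,
\end{equation}
where $\mu_d$ acts by scaling $t$.

\subsection{Gepner points}
A stability condition $(Z,\cP)$ on $\cC(V)$ is of \emph{Gepner type} if $\cP(\phi)(1)=\cP(\phi+\theta)$ and $Z(G(1))=\zeta Z(G)$ for all $\phi$ and $G$.

The category $\cD(0)$ is semisimple, with simple objects $\bC(a)[b]$. We give $\bC(a)[b]$ the phase $a\theta+b$ and the central charge $(-1)^b\zeta^a$. For $E\in\cD(U)$, put $Z(E):=Z(j^*E)$. This is Toda's central charge, and $Z(E\boxtimes F)=Z(E)Z(F)$.

\begin{thm}[\cite{ALT}; \cite{Tak} for $N=1$]\label{exist}
For every nondegenerate form $U$, the category $\cD(U)$ has a locally finite stability condition $\sigma_U$ of Gepner type with central charge $Z$.
\end{thm}

\begin{ex}[\cite{Tak}; \cite{Tod}, Section 2]\label{onevar}
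The category $\cD(t^d)$ is the derived category of a quiver of type $A_{d-1}$. It has finitely many indecomposable objects up to $[1]$, namely the grade shifts of $T_m:=\bC[t]/(t^m)$ for $0<m<d$. All of them are stable. We have $Z(T_m)=1-\zeta^{-m}$ and $\phi(T_m)=1/2-m/d$. The Serre functor is $(-1)[1]$.
\end{ex}

\begin{lem}\label{bound}
Fix a stability condition of Gepner type on $\cC(V)$. For $G\ne0$ and $x\in V^*$, we have $G/x\neq0$ and
\[ \phi^\pm(G)\le\phi^\pm(G/x)\le\phi^\pm(G)+2\kappa. \]
\end{lem}
\begin{proof}
Since $\phi^+(G(-1))<\phi^+(G)$, the map $x$ is not an isomorphism. The triangle $G\to G/x\to G(-1)[1]$ gives the lower bound for $\phi^-$ and the upper bound for $\phi^+$. Its rotations give
\begin{align*}
\phi^+(G)&\le\max\{\phi^+(G)-\theta,\ \phi^+(G/x)\},\\
\phi^-(G)-\theta&\ge\min\{\phi^-(G/x)-1,\ \phi^-(G)\}.
\end{align*}
These imply the other two bounds.
\end{proof}

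\begin{lem}\label{residue}
The residue field $k:=j_*\bC$ is $\sigma_U$-semistable. After an even shift of the slicing, its phase is $N\kappa$.
\end{lem}
\begin{proof}
Let $A\to k$ be the first HN factor. The adjoint map $j^*A\to\bC$ is nonzero, so it is a split surjection. Thus $k$ is a direct summand of $j_*j^*A$. By (\ref{koszul}) and Lemma \ref{bound}, we get $\phi^-(k)\ge\phi(A)=\phi^+(k)$. The last claim follows from $Z(k)=\lambda^Ne^{\pi iN\kappa}$.
\end{proof}

From here on, $\sigma_U=(Z,\cP_U)$ is normalized by $\phi(k)=N\kappa$.

\section{FORMULATION OF THE MAIN PROPOSITION}
In this section, we deform the Gepner point of $t^d$ and state how the deformation extends to $\tD(U)$.

For $u\in\bC$ and $T\in\cD(t^d)$, put
\[ Z_u(T):=\mathrm{Re}\,Z(T)+u\,\mathrm{Im}\,Z(T). \]
Let $\Omega$ be the set of $u\in\bH\cup\bR$ such that $Z_u(T)\ne0$ for all indecomposable $T$. It is the closed upper half plane with finitely many real points removed. For $T$ indecomposable, let $\phi_u(T)$ be the continuous branch of $\frac1\pi\arg Z_u(T)$ on $\Omega$ with $\phi_i(T)=\phi(T)$.

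For $u\in\bH$, the map $a+ib\mapsto a+ub$ preserves the orientation of the plane. Hence $\phi(T)\le\phi(T')$ implies $\phi_u(T)\le\phi_u(T')$. By continuity, this implication holds for all $u\in\Omega$. So $Z_u$ and $\phi_u$ define a stability condition on $\cD(t^d)$ in which every indecomposable object is semistable.

If $u\in\Omega$ is real, all its phases are integers. We then write $\mathcal S_u$ for the finite set of its stable objects of phase $0$.

The category $\tD(0)$ is the orthogonal direct sum of the categories $\cD(t^d)(a)$ for $0\le a<d$. The rules
\[ Z_u(T(a)):=\zeta^aZ_u(T),\qquad \phi_u(T(a)):=\phi_u(T)+a\theta \]
define a stability condition $\omega_u$ of Gepner type on $\tD(0)$.

\begin{dfn}
Let $\omega=(Y,\cQ)$ be a stability condition of Gepner type on $\cC(0)$. A stability condition on $\cC(V)$ with slicing $\cP$ is \emph{adapted} to $\omega$ if it is of Gepner type, its central charge is $Y\circ j^*$, and $j_*\cQ(\phi)\subset\cP(\phi+N\kappa)$ for all $\phi$.
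\end{dfn}

In this situation, $j_*$ is pure of weight $N\kappa$ by (\ref{koszul}). For example, $\sigma_U$ is adapted to $\sigma_0$. For $G\in\tD(U)$, we put $Z_u(G):=Z_u(j^*G)$. This is an affine function of $u$, and
\[ Z_u(T\odot E)=Z_u(T)Z(E),\qquad Z_u(G\boxtimes F)=Z_u(G)Z(F),\qquad Z_i(G)=Z(oG). \]

\begin{prop}\label{main}
Let $U$ and $W$ be nondegenerate forms.
\begin{itemize}
\item[\rm(a)] For each $u\in\Omega$, there is a unique stability condition $\sigma_u=(Z_u,\cP_u)$ on $\tD(U)$ adapted to $\omega_u$. The slicing $\cP_u$ depends continuously on $u$.
\item[\rm(b)] For real $u\in\Omega$, the $\sigma_u$-stable objects of phase $\phi$ are exactly the objects $S\odot E$, where $S\in\mathcal S_u$ and $E$ is $\sigma_U$-stable of phase $\phi$. Their extension closure is $\cP_u(\phi)$.
\item[\rm(c)] The functor $o$ is pure of weight $0$ for $\sigma_i$ and $\sigma_{t^d+U}$.
\item[\rm(d)] Let $F\in\cD(W)$ be semistable of phase $w$. If
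\[ \Phi:=-\boxtimes F\colon\tD(U)\to\tD(U+W) \]
is pure of weight $w$ for all real $u\in\Omega$, then it is so for all $u\in\Omega$.
\item[\rm(e)] In {\rm(d)}, assume also that $F$ is stable, and that $F\not\simeq F(-d/2)[1]$ if $d$ is even. If $\Phi$ preserves stability for all real $u\in\Omega$, then it does so for all $u\in\Omega$.
\end{itemize}
\end{prop}

We prove (a), (b) and (c) in Section 5, and (d) and (e) in Section 6. The next section provides the comparison results needed for the construction.

\section{LINEAR SECTIONS AND PURE FUNCTORS}
In this section, we prove Proposition \ref{introsec} for all adapted stability conditions. We begin with a criterion for purity. Its condition (ii) is the one used to induce t-structures in \cite{Pol}.

\begin{lem}\label{criterion}
Let $\Psi$ be an exact functor between categories with stability conditions $(Z,\cP)$ and $(Z',\cP')$. Assume the following.
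\begin{itemize}
\item[\rm(i)] $Z'\circ\Psi$ is a positive multiple of $e^{\pi iw}Z$.
\item[\rm(ii)] $\Psi$ has a left adjoint $\Psi^l$, and $\Psi\Psi^l\cP'(\alpha)\subset\cP'[\alpha,\infty)$ for all $\alpha$.
\item[\rm(iii)] $\Psi\cP(\phi)\subset\cP'(\phi+w-1,\phi+w+1)$ for all $\phi$.
\end{itemize}
Then $\Psi$ is pure of weight $w$.
\end{lem}
\begin{proof}
After rotating $(Z',\cP')$, we may assume that $w=0$. Let $G$ be semistable of phase $\phi$. Suppose that the first HN factor $A$ of $\Psi G$ has phase $\alpha>\phi$. Since $\Hom(\Psi^lA,G)\ne0$, we have $\psi:=\phi^-(\Psi^lA)\le\phi<\alpha$.

Take the triangle $B\to\Psi^lA\to Q$ with $0\ne Q\in\cP(\psi)$ and $B\in\cP(\psi,\infty)$. By (ii) and (iii), the outer terms of the triangle
\[ \Psi\Psi^lA\to\Psi Q\to\Psi B[1] \]
lie in $\cP'(\psi,\infty)$. Using (iii) again, we get $\Psi Q\in\cP'(\psi,\psi+1)$. This contradicts $Z'(\Psi Q)\in\bR_{>0}e^{\pi i\psi}$.

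Hence $\Psi G\in\cP'(\phi-1,\phi]$, and (i) gives $\Psi G\in\cP'(\phi)$.
\end{proof}

Condition (iii) can be checked on a hyperplane.

\begin{lem}\label{hyperplane}
Let $\Psi$ be an exact functor from $\cC(V)$ to another category of Section 2.2, both with stability conditions of Gepner type. Let $h\colon H\subset V$ be the hyperplane $x=0$, and suppose that $\Psi(G/x)\simeq(\Psi G)/x'$ for some linear form $x'$ and all $G$. Suppose that $\cC(H)$ has a stability condition for which $h_*$ and $\Psi h_*$ are pure of weights $\kappa$ and $w+\kappa$. Then $\Psi$ satisfies condition {\rm(iii)} of Lemma \ref{criterion}.
\end{lem}
\begin{proof}
Let $G$ be semistable of phase $\phi$. The phases of $h_*h^*G\simeq G/x$ lie in $[\phi,\phi+2\kappa]$, so those of $h^*G$ lie in $[\phi-\kappa,\phi+\kappa]$. Hence the phases of $(\Psi G)/x'\simeq\Psi h_*h^*G$ lie in $[\phi+w,\phi+w+2\kappa]$. By Lemma \ref{bound}, the phases of $\Psi G$ differ from $\phi+w$ by at most $2\kappa<1$.
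\end{proof}

\begin{prop}\label{section}
Let $0=V_0\subset\cdots\subset V_r\subset V$ be subspaces on which $U$ is nondegenerate, with $\dim V_s=s$. Suppose that $\cC(V_0),\dots,\cC(V_r)$ and $\cC(V)$ are given stability conditions adapted to the same $\omega$. Then $\iota_*\colon\cC(V_r)\to\cC(V)$ is pure of weight $w:=(N-r)\kappa$ and preserves stability.
\end{prop}
\begin{proof}
We prove purity by induction on $r$, for all $V$ at once. For $r=0$, it holds by definition. For $r>0$, conditions (i) and (ii) of Lemma \ref{criterion} follow from (\ref{koszul}) and Lemma \ref{bound}. The induction hypothesis applies to $V_{r-1}\subset V_r$ and to $V_{r-1}\subset V$. So Lemma \ref{hyperplane} gives (iii).

Let $G\in\cC(V_r)$ be stable of phase $\phi$. Take an exact sequence
\[ 0\to A\to\iota_*G\to C\to0 \]
in the slice of phase $\phi+w$, with $A\ne0$. The phases of $\iota_*\iota^*A$ are at least $\phi+w$, so those of $\iota^*A$ are at least $\phi$. Thus the nonzero adjoint map $\iota^*A\to G$ factors through the last HN factor $Q$ of $\iota^*A$, which has phase $\phi$. The map $Q\to G$ is surjective.

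The composite $\iota_*\iota^*A\to\iota_*G\to C$ vanishes on $A$. The cone of $A\to\iota_*\iota^*A$ has phases greater than $\phi+w$, so the composite is zero. Since $\iota_*Q$ is the last HN factor of $\iota_*\iota^*A$, the surjection $\iota_*Q\to\iota_*G\to C$ is zero as well. Hence $C=0$.
\end{proof}

With Theorem \ref{exist} and a general flag in $V'$, this proves Proposition \ref{introsec}. We may also take $V_r=V$, with two stability conditions on this category. This gives the following corollary, which for $\sigma_U$ is the uniqueness theorem of \cite{ALT}.

\begin{cor}\label{unique}
If stability conditions adapted to $\omega$ exist on all members of a general complete flag of $V$, then there is only one on $\cC(V)$. In particular, $\sigma_{t^d+U}$ is invariant under $\mu_d$.
\end{cor}

In the next section, we show that the hypothesis holds for every $\omega_u$.

\section{CONSTRUCTION OF STABILITY CONDITIONS}
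In this section, we prove Proposition \ref{main} (a), (b) and (c). First, we show that an adapted stability condition is controlled by the restriction to the origin. For $G\in\tD(U)$, let $\ell(G)$ be the number of indecomposable summands of $j^*G$. Since $|Z(T)|\le2$ for indecomposable $T\in\cD(t^d)$, we have
\begin{equation}\label{vary}
|Z_{u'}(G)-Z_u(G)|\le2\ell(G)|u'-u|.
\end{equation}

\begin{lem}\label{estimate}
For every compact set $K\subset\Omega$, there is $C>0$ with the following property. Let $u\in K$, and fix a stability condition on $\tD(U)$ adapted to $\omega_u$. Then
\begin{equation}\label{support}
1\le\ell(G)\le C|Z_u(G)|
\end{equation}
for every semistable $G$. Moreover, every $G\ne0$ satisfies
\begin{equation}\label{width}
|\phi^\pm(G)-\phi_u^\pm(j^*G)|\le N\kappa.
\end{equation}
\end{lem}
\begin{proof}
By (\ref{koszul}) and Lemma \ref{bound}, the object $j_*j^*G$ is nonzero and
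\[ \phi^\pm(G)\le\phi^\pm(j_*j^*G)\le\phi^\pm(G)+2N\kappa. \]
Since $j_*$ is pure of weight $N\kappa$, this gives (\ref{width}).

Let $G$ be semistable, and write $j^*G=\bigoplus R_s$ with $R_s$ indecomposable. Each $j_*R_s$ is semistable. By Theorem \ref{facts} (c), passing from an object to its cone by a linear form at most doubles the mass. Therefore
\[ \lambda^N\sum_s|Z_u(R_s)|=m(j_*j^*G)\le2^N|Z_u(G)|. \]
The numbers $|Z_u(R)|$, for $u\in K$ and $R$ indecomposable, have a positive lower bound. This proves (\ref{support}).
\end{proof}

By (\ref{support}), the central charges of semistable objects are bounded away from zero, and only finitely many of these numbers lie in any bounded set. In particular, Jordan--H\"older filtrations exist and Theorem \ref{facts} (b) applies.

\begin{lem}\label{real}
For real $u\in\Omega$, there is a stability condition on $\tD(U)$ which is adapted to $\omega_u$ and satisfies Proposition \ref{main} {\rm(b)}.
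\end{lem}
\begin{proof}
The objects of $\mathcal S_u$ are indecomposable and generate $\cD(t^d)$. For $S,S'\in\mathcal S_u$ and $n\le0$, we have $\Hom(S,S'[n])=0$, except that $\Hom(S,S)=\bC$. If $\Hom(S,S'[n])\ne0$ with $n\ge1$, then Serre duality and Example \ref{onevar} give
\[ \phi(S')+n\le\phi(S)+1-\theta \]
for the phases at the Gepner point. So $\phi(S')<\phi(S)$. Thus $\mathcal S_u$, ordered by decreasing $\phi$, is a full exceptional collection.

Let $\cP(\phi)$ be the extension closure of the objects $S\odot E$ with $S\in\mathcal S_u$ and $E\in\cP_U(\phi)$. The central charge of a nonzero object of $\cP(\phi)$ lies in $\bR_{>0}e^{\pi i\phi}$. By (\ref{kun2}), we have $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$.

We construct HN filtrations. Decompose an object by Lemma \ref{sod}, and refine each component by its HN filtration in $\cD(U)$. We get a finite filtration with factors $S\odot E$, where $E$ is semistable. The factors with the same $S$ occur with decreasing phases.

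Suppose that $S\odot E$ is immediately followed by $S'\odot E'$ with $\phi(E)<\phi(E')$. Then $S\ne S'$, and
\[ \Hom(S'\odot E',S\odot E[1])=\bigoplus_{n\ge1}\Hom(S',S[n])\otimes\Hom(E',E[1-n])=0. \]
So we can exchange these two factors. This does not change the order of the factors with a given $S$. After finitely many exchanges, the phases are non-increasing. Hence $(Z_u,\cP)$ is a stability condition, and it is of Gepner type.

An indecomposable $T\in\cD(t^d)$ with $\phi_u(T)=0$ is an iterated extension of objects of $\mathcal S_u$. So $j_*T=T\odot k$ lies in $\cP(N\kappa)$. Applying $(a)$ and $[b]$, we see that $(Z_u,\cP)$ is adapted to $\omega_u$.

Finally, $\cP(\phi)$ is the extension closure of the objects $S\odot E$ with $E$ stable of phase $\phi$. So every stable object is one of them. By (\ref{kun2}), a nonzero map between two of them is an isomorphism. So all of them are stable.
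\end{proof}

\begin{proof}[Proof of Proposition \ref{main} {\rm(a)} and {\rm(b)}]
Let $\Omega'\subset\Omega$ be the set of $u$ for which an adapted stability condition exists. It is nonempty by Lemma \ref{real}. Fix a compact set $K\subset\Omega$ and $0<\epsilon<1/20$. Let $u\in K\cap\Omega'$, and let $(Z_u,\cP)$ be adapted to $\omega_u$.

By (\ref{vary}), (\ref{support}) and Theorem \ref{facts} (b), there is $r>0$, depending only on $K$ and $\epsilon$, with the following property. For $u'\in\Omega$ with $|u'-u|<r$, there is a stability condition $(Z_{u'},\cP')$ such that $\cP'$ has distance at most $\epsilon$ from $\cP$. Shrinking $r$, we also have $|\phi_{u'}(T)-\phi_u(T)|\le\epsilon$ for all indecomposable $T$.

The slicing $\phi\mapsto\cP'(\phi-\theta)(1)$ is compatible with $Z_{u'}$ and has distance at most $2\epsilon$ from $\cP'$. By Theorem \ref{facts} (a), it equals $\cP'$. So $(Z_{u'},\cP')$ is of Gepner type.

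Consider $j_*$ with respect to $\omega_{u'}$ and $(Z_{u'},\cP')$, and put $w=N\kappa$. Conditions (i) and (ii) of Lemma \ref{criterion} hold by (\ref{koszul}) and Lemma \ref{bound}. Condition (iii) holds because $2\epsilon<1$. Thus $(Z_{u'},\cP')$ is adapted to $\omega_{u'}$.

Since $r$ is uniform on $K$, the set $\Omega'$ is open and closed. Hence $\Omega'=\Omega$. This holds for every nondegenerate form, so Corollary \ref{unique} gives uniqueness. Then $\cP'=\cP_{u'}$ above, which proves continuity. Part (b) follows from Lemma \ref{real}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} {\rm(c)}]
We use induction on $N$. For $N=0$, the claim follows from the definition of $\omega_i$. For $N>0$, we apply Lemma \ref{criterion} to $o$ with $w=0$. Condition (i) is the equality $Z_i=Z\circ o$. Condition (ii) follows from (\ref{ind}) and Corollary \ref{unique}.

Let $h$ be a general hyperplane of $V$. By Proposition \ref{section}, the functor $h_*$ is pure of weight $\kappa$ for both gradings. By induction, $oh_*\simeq h_*o$ is pure of weight $\kappa$. So Lemma \ref{hyperplane} gives (iii).
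\end{proof}

In the next section, we compare the families on $\tD(U)$ and $\tD(U+W)$.

\section{THE MAXIMUM PRINCIPLE}
In this section, we prove Proposition \ref{main} (d) and (e). We use the symbols $\sigma_u$, $Z_u$ and $\phi_u$ on both $\tD(U)$ and $\tD(U+W)$. Recall that an upper semicontinuous function is subharmonic if, at each point, it satisfies the mean value inequality on all sufficiently small circles \cite{Ran}.

The following lemma is a form of the local finiteness of walls.

\begin{lem}\label{local}
Fix $u\in\Omega$.
\begin{itemize}
\item[\rm(a)] For $M>0$, there is a finite union $\Theta\subset\bR$ of cosets of $\bZ$ with the following property. For $u'$ close to $u$, every $\sigma_{u'}$-semistable object $A$ with $|Z_{u'}(A)|\le M$ is $\sigma_u$-semistable, and $\phi_u(A)\in\Theta$. As $u'\to u$, we have $\phi_{u'}(A)-\phi_u(A)\to0$ and $Z_u(A)/Z_{u'}(A)\to1$, uniformly in $A$.
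\item[\rm(b)] A $\sigma_u$-stable object is $\sigma_{u'}$-stable for $u'$ close to $u$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\Theta$ be the set of phases of the $\sigma_u$-semistable objects with $|Z_u|\le4M$. It has the required form by (\ref{support}). By (\ref{vary}) and (\ref{support}), the ratio $Z_u(A)/Z_{u'}(A)$ tends to $1$ uniformly. By the continuity of the slicing, the phases of the $\sigma_u$-HN factors of $A$ are uniformly close to $\phi_{u'}(A)$. So for $u'$ close to $u$, these factors satisfy $|Z_u|\le4M$. Their phases lie in $\Theta$ and are close to each other, so there is only one factor.

(b) Let $G$ be $\sigma_u$-stable. Refine its $\sigma_{u'}$-HN filtration to one with stable factors. As $u'\to u$, their phases tend to $\phi_u(G)$, so their central charges are bounded. By (a), they all lie in $\cP_u(\phi_u(G))$ for $u'$ close to $u$. Hence there is only one factor.
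\end{proof}

\begin{proof}[Proof of Proposition \ref{main} {\rm(d)}]
Put
\[ \delta(u):=\sup_{G\ne0}\bigl(\phi_u^+(\Phi G)-\phi_u^+(G)\bigr). \]
Write $j^*F=\bigoplus_s\bC(a_s)[b_s]$. Then $j^*\Phi G=\bigoplus_s(j^*G)(a_s)[b_s]$. By (\ref{width}), the differences $\phi_u^\pm(\Phi G)-\phi_u^\pm(G)$ are bounded independently of $G$ and $u$. Thus $\delta$ is bounded on $\Omega$. It is continuous, because the slicings are. By hypothesis, $\delta=w$ on $\Omega\cap\bR$.

We show that $\delta$ is subharmonic on $\bH$. Call $(A,G)$ a \emph{$u$-pair} if $A\in\tD(U+W)$ and $G\in\tD(U)$ are $\sigma_u$-semistable and $\Hom(A,\Phi G)\ne0$. Taking HN factors, we see that $\delta(u)$ is the supremum of $\phi_u(A)-\phi_u(G)$ over all $u$-pairs.

Fix a closed disc $K\subset\bH$. Let $C$ be a constant as in (\ref{support}), valid on $K$ for both categories. For $\epsilon>0$ and $u\in K$, put
\[ p_u(A,G):=\phi_u(A)-\phi_u(G)-\epsilon\log\bigl(C^2|Z_u(A)Z_u(G)|\bigr), \]
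and let $\delta_\epsilon(u)$ be the supremum of $p_u$ over all $u$-pairs. The logarithm is nonnegative. So $\delta_\epsilon\le\delta$, and $\delta_\epsilon\to\delta$ pointwise as $\epsilon\to0$.

First, the supremum $\delta_\epsilon(u)$ is attained by a pair of stable objects. Indeed, a lower bound for $p_u(A,G)$ gives upper bounds for $|Z_u(A)|$ and $|Z_u(G)|$, uniformly on $K$. For fixed $u$, these central charges then take finitely many values. They determine $\phi_u(A)-\phi_u(G)$ modulo $2$, and this difference is at most $\delta(u)$. So the supremum is attained. Any $u$-pair $(A,G)$ has Jordan--H\"older factors $A'$ and $G'$ which form a $u$-pair, and $p_u(A',G')\ge p_u(A,G)$.

Second, $\delta_\epsilon$ is upper semicontinuous. Let $u_n\to u$ in $K$ with $\delta_\epsilon(u_n)$ bounded below, and take maximizing $u_n$-pairs $(A_n,G_n)$. Their central charges are bounded. By Lemma \ref{local} (a), they are $u$-pairs for large $n$, and $p_u(A_n,G_n)-p_{u_n}(A_n,G_n)\to0$. Hence $\limsup\delta_\epsilon(u_n)\le\delta_\epsilon(u)$.

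Third, let $u$ be an interior point of $K$, and let $(A,G)$ be a maximizing $u$-pair of stable objects. By Lemma \ref{local} (b), it is a $u'$-pair for $u'$ close to $u$. The function $u'\mapsto p_{u'}(A,G)$ is harmonic there, because $Z_{u'}(A)$ and $Z_{u'}(G)$ are holomorphic and nonzero. It is at most $\delta_\epsilon$, with equality at $u$. So $\delta_\epsilon$ satisfies the mean value inequality on small circles about $u$.

Thus $\delta_\epsilon$ is subharmonic in the interior of $K$. For any circle there, the value of $\delta_\epsilon$ at the center is at most the mean of $\delta$ on the circle. Letting $\epsilon\to0$, we find that $\delta$ is subharmonic.

A subharmonic function on $\bH$ which is bounded above, and whose upper limit is at most $w$ at all but finitely many points of $\bR\cup\{\infty\}$, is at most $w$. This is the extended maximum principle (\cite{Ran}, Section 3.6). Hence $\delta\le w$ on $\Omega$.

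The same argument applies to $\sup_G(\phi_u^-(G)-\phi_u^-(\Phi G))$. One uses the pairs with $\Hom(\Phi G,A)\ne0$ and the difference $\phi_u(G)-\phi_u(A)$. So this supremum is at most $-w$. Together, the two bounds give $\Phi\cP_u(\phi)\subset\cP_u(\phi+w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} {\rm(e)}]
For $G,G'\in\cP_u(\phi)$, a summand of (\ref{kun1}) vanishes unless $a\theta+b=0$. This leaves $(a,b)=(0,0)$ and, for even $d$, $(a,b)=(d/2,-1)$. The second summand vanishes by the assumption on $F$. So $\Phi$ is fully faithful on $\cP_u(\phi)$.

Call $G$ \emph{bad at $u$} if $G$ is $\sigma_u$-stable and $\Phi G$ is not. We will use the following observation.
\begin{itemize}
\item[$(*)$] If no Jordan--H\"older factor of $G\in\cP_u(\phi)$ is bad at $u$, then every subobject of $\Phi G$ in $\cP_u(\phi+w)$ is the image of a subobject of $G$.
\end{itemize}
Indeed, a stable subobject of $\Phi G$ is isomorphic to $\Phi G'$ for a Jordan--H\"older factor $G'$ of $G$. By fullness, it comes from an inclusion $G'\subset G$. Now pass to $G/G'$ and use induction on the length.

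Let $f(u)$ be the maximum of $-\log|Z_u(G)|$ over the objects which are bad at $u$. The maximum exists by (\ref{support}). If there is no bad object, put $f(u):=-\infty$. By hypothesis, $f=-\infty$ on $\Omega\cap\bR$.

We show that $f$ is upper semicontinuous on $\Omega$. Let $u_n\to u$, and let $G_n$ be bad at $u_n$ with $|Z_{u_n}(G_n)|$ bounded. Choose exact sequences
\[ 0\to A_n\to\Phi G_n\to B_n\to0 \]
of $\sigma_{u_n}$-semistable objects of the same phase. By Lemma \ref{local} (a), for large $n$ the object $G_n$ is $\sigma_u$-semistable, and this sequence lies in a single slice of $\sigma_u$.

Suppose that no $\sigma_u$-Jordan--H\"older factor of $G_n$ is bad at $u$. By $(*)$, the sequence is the image of a triangle $G'\to G_n\to G''$. Since $\Phi$ is pure at $u_n$, the objects $G'$ and $G''$ are $\sigma_{u_n}$-semistable of the same phase as $G_n$. This contradicts the stability of $G_n$. So some factor is bad at $u$, and $f(u)\ge-\log|Z_u(G_n)|$. Since $Z_u(G_n)/Z_{u_n}(G_n)\to1$, upper semicontinuity follows.

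Next, let $G$ be bad at $u\in\bH$ with $f(u)=-\log|Z_u(G)|$. Take a proper stable subobject $A\subset\Phi G$. For $u'$ close to $u$, both $A$ and $G$ are stable, and $\Phi G$ is semistable by (d). Hence the harmonic function $\phi_{u'}(A)-\phi_{u'}(\Phi G)$ is nonpositive. It vanishes at $u$, so it vanishes near $u$. Since $|Z_{u'}(A)|<|Z_{u'}(\Phi G)|$ near $u$, the object $G$ is bad at $u'$. Thus $f(u')\ge-\log|Z_{u'}(G)|$, with equality at $u$. This shows that $f$ is subharmonic on $\bH$, where we allow $f\equiv-\infty$.

Take a closed half disc in $\Omega$ whose diameter lies in $\bR$, and an upper bound $M$ for $f$ on it. Let $\chi>0$ be the harmonic measure of the diameter. The extended maximum principle gives $f\le M-R\chi$ in the interior, for every $R>0$. So $f=-\infty$ on a nonempty open subset of $\bH$. Since $\bH$ is connected, $f\equiv-\infty$.
\end{proof}

This completes the proof of Proposition \ref{main}. In the next section, we return to the Gepner point.

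\section{PROOF OF THE MAIN THEOREM AND EXAMPLES}
In this section, we deduce the results stated in the introduction.

\begin{proof}[Proof of Proposition \ref{introstep}]
We have $\Phi(S\odot E)\simeq S\odot(E\boxtimes F)$. By Proposition \ref{main} (b) and the hypothesis, $\Phi$ is pure of weight $w$ for real $u$. By Proposition \ref{main} (d), it is so for $u=i$.

Let $E\in\cD(t^d+U)$ be semistable of phase $\phi$. By (\ref{ind}) and Corollary \ref{unique}, $oI(E)$ is semistable of phase $\phi$. By Proposition \ref{main} (c), so is $I(E)$. Therefore $o\Phi I(E)\simeq oI(E)\boxtimes F$ is semistable of phase $\phi+w$. It has $E\boxtimes F$ as a direct summand. This proves the first claim.

Under the further assumptions, $\Phi$ preserves $\sigma_i$-stability by Proposition \ref{main} (b) and (e). We note that $o$ sends a stable object $G$ to a direct sum of stable objects. Indeed, a stable subobject $A\subset oG$ gives a surjection $I(A)\to G$, so $oG$ is a quotient of $\bigoplus g^*A$.

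Now let $E$ be stable, and let $G$ be a stable quotient of $I(E)$. By adjunction, $E$ is a subobject of $oG$, hence a direct summand. So $E\boxtimes F$ is a direct summand of $o\Phi G$, and it is a direct sum of stable objects. By (\ref{kun1}), its endomorphism algebra is $\bC$. Hence it is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $F:=E_2$. The functor $-\boxtimes F\colon\cD(0)\to\cD(W_2)$ sends $\bC(a)[b]$ to $F(a)[b]$. So it is pure of weight $\phi_2$, and it preserves stability if $F$ is stable. By Proposition \ref{introstep} and induction on $n$, the functor $-\boxtimes F$ is pure of weight $\phi_2$ on $\cD(t_1^d+\dots+t_n^d)$ for every $n$. It preserves stability if $F$ satisfies the further assumptions of that proposition.

Let $V_1$ be the space on which $W_1$ is defined, and write $W_1=l_1^d+\dots+l_n^d$ with linear forms $l_s$. The map $\iota=(l_1,\dots,l_n)\colon V_1\to\bC^n$ is injective, because its kernel consists of critical points of $W_1$. We have
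\[ (\iota\times\mathrm{id})_*(E_1\boxtimes F)\simeq(\iota_*E_1)\boxtimes F. \]
By Proposition \ref{section}, both push-forwards are pure of weight $(n-\dim V_1)\kappa$ and preserve stability. This proves (a).

It also proves that $E_1\boxtimes E_2$ is stable in (b), unless $d$ is even and $E_2\simeq E_2(-d/2)[1]$. We may exchange the roles of $E_1$ and $E_2$. In the remaining case, (\ref{kun1}) shows that the endomorphism algebra of $E_1\boxtimes E_2$ has dimension two. So it is not stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HN}]
Using iterated cones, represent the two HN filtrations by filtrations of matrix factorizations which split as filtrations of modules. Let $A_p$ and $B_q$ be their factors. Filter $E_1\boxtimes E_2$ by the sum of the phases. The factor with index $\phi$ is the direct sum of the objects $A_p\boxtimes B_q$ with $\phi(A_p)+\phi(B_q)=\phi$. It lies in the slice of phase $\phi$ by Theorem \ref{mainthm}. The formulas follow, since $Z$ is multiplicative.
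\end{proof}

To treat factors in two variables, we use one more lemma.

\begin{lem}\label{converse}
Let $E\in\cD(U)$ and $x\in V^*$. If $E/x$ is stable of phase $\phi+\kappa$, then $E$ is stable of phase $\phi$.
\end{lem}
\begin{proof}
By Lemma \ref{bound}, the phases of $E$ lie in $[\phi-\kappa,\phi+\kappa]$. Take a triangle $A\to E\to B$ with $A$ stable of phase $\alpha:=\phi^+(E)$ and $B\in\cP_U[\phi-\kappa,\alpha]$. The phases of $(B/x)[-1]$ are less than $\phi+\kappa$, so $A/x\in\cP_U[\alpha,\phi+\kappa]$. Since $Z(A/x)\in\bR_{>0}e^{\pi i(\alpha+\kappa)}$, we get $\alpha\le\phi$. As $Z(E)\in\bR_{>0}e^{\pi i\phi}$, the object $E$ is semistable and $\alpha=\phi$.

Now $A/x\in\cP_U[\phi,\phi+\kappa]$ and $B/x\in\cP_U[\phi+\kappa,\phi+2\kappa]$. Their central charges force both objects into $\cP_U(\phi+\kappa)$. Since $E/x$ is stable, $B/x=0$. Hence $B=0$.
\end{proof}

Let $fg$ be a binary form of degree $d$ with distinct roots, and let $m:=\deg f$ satisfy $0<m<d$. Write $K(f,g)\in\cD(fg)$ for the rank one factorization of the module $\bC[x,y]/(f)$. Its restriction to a general line is $T_m$. By Proposition \ref{section} and Lemma \ref{converse}, it is stable of phase $1/2-m/d$.

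\begin{cor}\label{branes}
Let $W=\sum_pt_p^d+\sum_qf_q(x_q,y_q)g_q(x_q,y_q)$, where each $f_qg_q$ is as above, and let $0<m_p<d$. Then the product of all the objects $T_{m_p}$ and $K(f_q,g_q)$ is $\sigma_W$-semistable of phase
\[ \sum_p\Bigl(\frac12-\frac{m_p}{d}\Bigr)+\sum_q\Bigl(\frac12-\frac{\deg f_q}{d}\Bigr). \]
It is stable if $m_p=d/2$ for at most one $p$.
\end{cor}
\begin{proof}
The functor $(-d/2)[1]$ exchanges the two maps of a rank one factorization. Since $f_q$ and $g_q$ are coprime, the only factor that it can fix is $T_{d/2}$. Now apply Theorem \ref{mainthm} repeatedly.
\end{proof}

For Fermat polynomials, these products are the branes of \cite{RS} and the transposition branes of \cite{ADD} and \cite{BG}. When $d$ is odd, for instance on the quintic threefold, all of them are stable.

\begin{thebibliography}{LiuY}
\bibitem[ALT]{ALT} A.~Aravena, P.~Liu and J.~Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.
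\bibitem[ADD]{ADD} S.~K.~Ashok, E.~Dell'Aquila and D.-E.~Diaconescu, \emph{Fractional branes in Landau--Ginzburg orbifolds}, Adv. Theor. Math. Phys. 8 (2004), 461--513.
\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014), 1--111.
\bibitem[BMS]{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016), 869--933.
\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007), 317--345.
\bibitem[BG]{BG} I.~Brunner and M.~R.~Gaberdiel, \emph{Matrix factorisations and permutation branes}, arXiv:hep-th/0503207.
\bibitem[Hai]{Hai} F.~Haiden, \emph{An extension of the Siegel space of complex abelian varieties and conjectures on stability structures}, Manuscripta Math. 163 (2020).
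\bibitem[Ike]{Ike} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021), 136--157.
\bibitem[KST]{KST} H.~Kajiura, K.~Saito and A.~Takahashi, \emph{Matrix factorizations and representations of quivers II: type ADE case}, Adv. Math. 211 (2007), 327--362.
\bibitem[Li]{Li} C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.
\bibitem[LiuP]{LiuP} P.~Liu, \emph{Stability conditions and moduli spaces on the Kuznetsov component of cubic fivefolds}, arXiv:2509.21454.
\bibitem[LiuY]{LiuY} Y.~Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. 770 (2021), 135--157.
\bibitem[OAI]{OAI} OpenAI, \emph{A Gepner stability condition on every smooth quintic threefold}, preprint (2026), github.com/openai/math.
\bibitem[Orl]{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270 (2009), 503--531.
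\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007), 109--134.
\bibitem[Ran]{Ran} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem[RS]{RS} A.~Recknagel and V.~Schomerus, \emph{D-branes in Gepner models}, Nuclear Phys. B 531 (1998), 185--225.
\bibitem[Tak]{Tak} A.~Takahashi, \emph{Matrix factorizations and representations of quivers I}, arXiv:math/0506347.
\bibitem[Tod]{Tod} Y.~Toda, \emph{Gepner type stability conditions on graded matrix factorizations}, arXiv:1302.6293.
\bibitem[Wal]{Wal} J.~Walcher, \emph{Stability of Landau--Ginzburg branes}, J. Math. Phys. 46 (2005), 082305.
\bibitem[Wu]{Wu} D.~Wu, \emph{Construction of stability conditions on some Kuznetsov components}, arXiv:2611.02388.
\end{thebibliography}
\end{document}
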